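\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ein}{e_{\rm in}}
\newcommand{\eout}{e_{\rm out}}

\begin{document}

\title{Effective interaction potentials for amorphous materials from simulations that need not reach equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a scheme that converts {\it ab initio} configurations into an effective pair potential, and prove that it succeeds without equilibrating any trial potential. For any accuracy $\delta$ and run length $\tau$, it returns a potential and starting configurations whose simulation over the time $\tau$ reproduces the reference partial radial distribution functions with root mean square error at most $\delta$. The reference may have arbitrary many-body interactions and may be a glass. Coulomb forces are allowed. Up to logarithms the scheme needs $O(\delta^{-6})$ runs, with a prefactor independent of $\tau$ and of all relaxation times. For Langevin dynamics a second bound is independent of the number of atoms. If the returned potential relaxes within the run, it also reproduces the structure in equilibrium and approximately minimizes a regularized relative entropy. This removes the two obstacles, local minima and re-equilibration, of the structure matching method that Carr\'e {\it et al.} developed for silica. The results are analytical, and no simulations are reported.
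\end{abstract}

\maketitle

\section{Introduction}

Molecular dynamics (MD) studies of oxide melts and glasses require times far beyond the reach of electronic structure calculations. They therefore rely on effective potentials, of which pair potentials are the cheapest. For silica the classic example is the potential of van Beest, Kramer, and van Santen (BKS)~\cite{bks}.

Carr\'e, Ispas, Horbach, and Kob~\cite{carre} compared two ways of deriving such a potential from an {\it ab initio} trajectory. Force matching~\cite{ea} gave a poor structure. A least squares fit of the partial radial distribution functions (RDFs) gave the CHIK potential, which improves on BKS. They also pointed out two difficulties of the second approach. The fit can be trapped in a local minimum, and the system has to be equilibrated again after each change of the parameters. The latter is feasible in the hot melt, but not in the deeply supercooled liquid or the glass.

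Later work on silica has added vibrational and density data, which led to the SHIK potentials~\cite{shik}, or has used global search heuristics~\cite{pso}. For tabulated potentials, which in equilibrium are determined by the RDFs~\cite{henderson}, one has inverse Monte Carlo, iterative Boltzmann inversion, relative entropy minimization, and reweighting schemes~\cite{imc,shell,reweight}. These methods, and their mathematical theory~\cite{hanke}, are built on equilibrium averages for the trial potentials. Direct inversion methods~\cite{direct} need no such averages. However, they evaluate identities of a pairwise system on the reference configurations, and so do not ensure the correct RDFs if the reference has many-body forces.

The same problem arises in statistical learning. There one can carry the simulated configurations along while the parameters change~\cite{pcd}, but the quantitative guarantees assume a sampler that relaxes uniformly in the parameters~\cite{mixing}. Parameters can be recovered from metastable samples if these come from the model itself~\cite{jayakumar}. It is also known that training with unconverged runs matches the target averages {\it if} it reaches a fixed point~\cite{shortrun}. Some restriction is unavoidable: for lattice gases on general graphs, the parameters that produce prescribed {\it equilibrium} averages cannot be computed in polynomial time unless NP${}={}$RP~\cite{hard}.

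For an amorphous material, however, equilibrium is more than one needs, since below the melting point it is the crystal. What is needed is a potential under which the correct structure persists for the duration of the simulation. Here we show that this problem can always be solved with a polynomial number of runs. To our knowledge this is the first such guarantee for structure matching that assumes nothing about relaxation times, phase behavior, or the pairwise nature of the reference.

Several ingredients are borrowed. A quadratic restraint on an average over replicas is used in restrained-ensemble simulations~\cite{roux}. Renewing a small part of a population under a frozen potential, with the free energy as Lyapunov function, is the idea of entropic fictitious play~\cite{efp}, where the new members are equilibrium samples. That a bound on the entropy forces a slowly mixing dynamics to become almost stationary is known for a {\it fixed} potential~\cite{local}. Our contribution is to obtain this stationarity for a potential that is being fitted at the same time, together with the correct structure, from finitely many replicas and runs.

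In Sec.~\ref{sec2} we specify the problem, explain what force matching does and does not ensure, describe the scheme, and state its accuracy. Section~\ref{sec3} contains the proof and the consequences for equilibrium properties and for quantities that were not fitted. Section~\ref{sec4} summarizes the results and their limits.

\section{Constructing the potential\label{sec2}}

We first fix the input and the class of potentials. We then discuss force matching and the new scheme in turn.

\subsection{Reference data and simulation details\label{setup}}

Let $x$ denote the positions of $N$ atoms in a periodic box of volume $V$, with $N_\alpha$ atoms of species $\alpha$. We measure the RDFs with smooth normalized bin functions $\psi_l$ of spacing $\Delta r$, centered at $r_l$ and vanishing beyond a distance $R$ smaller than half the box:
\begin{equation}
g_{\alpha\beta l}(x)=\frac{V}{N_\alpha(N_\beta-\delta_{\alpha\beta})}
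\sum_{i\in\alpha,\,j\in\beta,\,i\ne j}\frac{\psi_l(r_{ij})}{4\pi r_{ij}^2}.
\end{equation}
The deviations from the target form a vector $e(x)\in\mathbb{R}^p$,
\begin{equation}
e_{\alpha\beta l}(x)=\sqrt{\Delta r}\;r_l\left[g_{\alpha\beta l}(x)-g^{\rm ref}_{\alpha\beta l}\right].
\end{equation}
The squared length of its average is the discretized cost function that defines the CHIK potential. Any other weight could replace $r_l$.

We consider the potentials
\begin{equation}
U_\theta(x)=U_0(x)+Nk_BT\,\theta\cdot e(x),\qquad\theta\in\mathbb{R}^p .
\label{pot}
\end{equation}
Up to a constant, $Ne(x)=\sum_{i<j}\phi_{ij}(r_{ij})$, with smooth vector functions $\phi_{ij}$ that depend only on the two species. The second term of Eq.~(\ref{pot}) is thus a tabulated pair potential of range $R$.

The starting potential $U_0$ is smooth on the set $\Omega$ where all distances exceed some $r_0>0$, and tends to $+\infty$ at the boundary of $\Omega$. It is otherwise arbitrary. One may take the CHIK potential, including its Ewald sum, with the divergence of the repulsive wall moved from zero to a small $r_0$.

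Let $B$ and $\Lambda$ be constants such that
\begin{equation}
|e(x)-e(y)|\le B,\qquad \sum_{i=1}^N|\nabla_i(c\cdot e)|^2\le\frac{\Lambda}{N}
\label{BL}
\end{equation}
on $\Omega$, for all unit vectors $c$. An atom has at most $z=(1+2R/r_0)^3$ neighbors within $R$, so we can take $B=z\max|\phi|$ and $\Lambda=z^2\max|\phi'|^2$. At fixed density and composition both are bounded independently of $N$.

We write $Q_\theta\propto\exp(-U_\theta/k_BT)$ for the canonical distribution and $H(\mu|\nu)=\langle\ln(d\mu/d\nu)\rangle_\mu$ for the relative entropy. Equation~(\ref{pot}) gives
\begin{equation}
H(\mu|Q_\theta)=H(\mu|Q_0)+N\theta\cdot\langle e\rangle_\mu+\ln Z_\theta ,
\label{shift}
\end{equation}
where $Z_\theta=\langle\exp(-N\theta\cdot e)\rangle_{Q_0}$.

A run of duration $s$ with the potential $U_\theta$, started with fresh Maxwell velocities, turns a distribution $\mu$ of positions into a distribution $\mu\K_\theta^s$. Our only requirement on the dynamics is
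\begin{equation}
Q_\theta\K_\theta^s=Q_\theta .
\label{inv}
\end{equation}
This holds for Langevin dynamics, for Newtonian motion with the stochastic thermostat of Ref.~\cite{carre}, and for Metropolis Monte Carlo. A finite MD time step is covered if it is corrected by a Metropolis test. Ergodicity is not required. The times at which the structure is recorded are described by a probability distribution $w$ on $[0,\tau]$. In Ref.~\cite{carre}, $w$ is uniform on the last 80\% of a run of 10\,ps.

The reference data enter through a distribution $P$ on $\Omega$ from which configurations can be drawn. We define
\begin{equation}
h(\theta)=H(P|Q_\theta)/N,\qquad\eta=|\langle e\rangle_P| ,
\end{equation}
and require $h(0)<\infty$. If $P$ is the ensemble that defines $g^{\rm ref}$, then $\eta=0$, and $\inf h$ measures how far it is from the equilibrium ensembles of the potentials~(\ref{pot}).

A finite set of snapshots of any origin also suffices. Let $g^{\rm ref}$ be their average, and let all their distances exceed $r_0+2\ell$. To draw from $P$, pick a snapshot, permute like atoms at random, and displace each atom uniformly within a ball of radius $\ell$ and volume $v_\ell$. The total displacement has length at most $\sqrt N\ell$, so Eq.~(\ref{BL}) gives $\eta\le\sqrt\Lambda\,\ell$. The density of $P$ is at most $(v_\ell^N\prod_\alpha N_\alpha!)^{-1}$, and the normalizing integral of $Q_0$ is at most $V^N\exp(-\inf U_0/k_BT)$. With $\ln N_\alpha!\ge N_\alpha\ln N_\alpha-N_\alpha$ we find
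\begin{equation}
h(0)\le\frac{\langle U_0\rangle_P-\inf U_0}{Nk_BT}+1+\sum_\alpha\frac{N_\alpha}{N}\ln\frac{V}{N_\alpha v_\ell}.
\label{h0}
\end{equation}
For a thermodynamically stable $U_0$ this bound is intensive. It grows only logarithmically as $\ell\to0$.

\subsection{Potential from the forces\label{fm}}

This subsection motivates the scheme and is not needed for the later proofs. Let $P$ be the canonical distribution of a smooth many-body potential with forces ${\bf F}_i^{\rm ref}$. Start Newtonian motion from $P$, using the forces ${\bf F}_i^\theta$ of $U_\theta$ and the masses $M_i$. At time zero $\langle\dot e\rangle=0$. Averaging over the velocities and integrating by parts gives
\begin{align}
\langle\ddot e\rangle&=\sum_i\frac{1}{M_i}\left\langle({\bf F}_i^\theta-{\bf F}_i^{\rm ref})\cdot\nabla_ie\right\rangle_P\nonumber\\
&=-\frac{1}{2Nk_BT}\nabla_\theta\sum_i\frac{\langle|{\bf F}_i^\theta-{\bf F}_i^{\rm ref}|^2\rangle_P}{M_i}.
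\end{align}
Force matching with weights $1/M_i$ is therefore the condition that the RDFs have no initial acceleration, a known relation in other forms~\cite{fmrel}. It imposes no condition at later times, and for silica the structure is indeed lost~\cite{carre}.

The corresponding condition for a finite run can always be met approximately, for any $P$. Let $\mu_\theta=\int w(ds)\,P\K^s_\theta$, and suppose that $\langle e\rangle_{\mu_\theta}$ is continuous in $\theta$. Since $e$ is bounded, Brouwer's theorem gives for each $\kappa>0$ a solution of
\begin{equation}
\theta=\kappa\langle e\rangle_{\mu_\theta}.
\label{fix}
\end{equation}
Equation~(\ref{inv}) implies $H(\mu_\theta|Q_\theta)\le H(P|Q_\theta)$. By Eq.~(\ref{shift}), $\theta\cdot\langle e\rangle_{\mu_\theta}\le h(0)+|\theta|\eta$, and hence
\begin{equation}
|\langle e\rangle_{\mu_\theta}|\le\sqrt{h(0)/\kappa}+\eta .
\end{equation}
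Equation~(\ref{fix}) is a regularized form of the fixed point condition of contrastive divergence~\cite{hinton}. The argument gives no efficient way to solve it. We obtain an algorithm by letting the starting configurations evolve together with the potential.

\subsection{Potential from a pool of configurations\label{scheme}}

Choose a stiffness $\kappa>0$ and two positive integers $m$ and $J$. Draw a pool of $n=8Jm$ configurations $x_1,\dots,x_n$ independently from $P$. Then carry out $8J^2$ rounds, each with the following steps.

\begin{enumerate}
\item Call $x_1,\dots,x_m$ active, and compute the potential from the other configurations:
\begin{equation}
\theta=\frac{\kappa}{n}\sum_{a=m+1}^{n}e(x_a).
\label{rule}
\end{equation}
\item Draw one duration $s$ from $w$. Run each active $x_a$ independently for the time $s$ with the fixed potential $U_\theta$, and call the end point $y_a$.
\item Replace each active $x_a$ by $y_a$, independently with probability $1/2$.
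\item Shuffle the pool.
\end{enumerate}

Finally, select one round uniformly at random. Return its potential $U_\theta$ and its active configurations $x_1,\dots,x_m$ as they were in step 1.

Rule~(\ref{rule}) raises the pair energy at distances where the pool has too many pairs. No derivatives with respect to parameters are computed, and each run is an ordinary simulation with a pair potential.

\subsection{Accuracy of the new potentials}

We judge the output by new independent runs $x_a(s)$, with the returned potential and from the returned configurations. No restraint acts during these runs. Their error is
\begin{equation}
\chi^2=\int w(ds)\,\Big|\frac1m\sum_{a=1}^me\big(x_a(s)\big)\Big|^2 .
\label{chi}
\end{equation}
By convexity, $\chi^2$ bounds the cost function of Ref.~\cite{carre}, in which the time average is taken before squaring.

The dynamics enters our result through a single constant,
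\begin{equation}
\Gamma=\begin{cases}NB^2&\text{in general},\\
\min(NB^2,\,D\Lambda\tau)&\text{for Langevin dynamics}.\end{cases}
\label{Gamma}
\end{equation}
Here $D=\max_iD_i$, and $D_i=k_BT/(M_i\gamma)$ is the diffusion constant of a free atom with friction rate $\gamma$. The symbol $\E$ denotes the average over all random choices.

\medskip\noindent{\bf Theorem.} {\it Let $J\ge\Gamma\kappa$. For any $\theta^\circ\in\mathbb{R}^p$ put
\begin{equation}
\delta_*=4\sqrt{\frac{2h(\theta^\circ)}{\kappa}}+\frac{8|\theta^\circ|}{\kappa}+4\eta+\frac{6B}{\sqrt m}.
\label{dstar}
\end{equation}
Then the output of the scheme satisfies}
\begin{equation}
\E\,\chi^2\le\delta_*^2,\qquad\E|\theta|^2\le(\kappa\delta_*/2)^2 .
\label{main}
\end{equation}

The comparison potential $\theta^\circ$ occurs only in the bound, and the scheme does not need to know it. To reach an accuracy $\delta\le B$, let $\eta\le\delta/16$ and choose
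\begin{equation}
\kappa\ge\max\Big(\frac{512\,h(\theta^\circ)}{\delta^2},\frac{32|\theta^\circ|}{\delta}\Big),\quad
m=\Big\lceil\frac{576B^2}{\delta^2}\Big\rceil ,
\end{equation}
and $J=\lceil\Gamma\kappa\rceil$. Each term in Eq.~(\ref{dstar}) is then at most $\delta/4$. With $\theta^\circ=0$ it is enough to make
\begin{equation}
8J^2m=O\!\left[\frac{B^2}{\delta^2}\Big(1+\frac{\Gamma h(0)}{\delta^2}\Big)^2\right]
\label{cost}
\end{equation}
runs, where the implied constant is a pure number. For a finite set of snapshots one takes $\ell$ proportional to $\delta$, and Eq.~(\ref{h0}) gives $h(0)=O(\ln(1/\delta))$. If $P$ is exactly the equilibrium distribution of some $U_{\theta^\circ}$, then $\kappa=O(1/\delta)$ and $O(\delta^{-4})$ runs suffice.

With $\Gamma=NB^2$ the number of runs does not depend on $\tau$. The total simulation time is then linear in $\tau$, like that of a single test run. With $\Gamma\le D\Lambda\tau$ the number of runs is bounded independently of $N$. Neither bound contains a barrier height or a relaxation time. The bound on $\theta$ is also independent of $\tau$, so longer runs are not paid for by ever higher artificial barriers.

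\section{Analysis of the potentials\label{sec3}}

The proof rests on a free energy balance. A run can change the mean structure only by dissipating free energy. The pool starts at the reference structure, where the penalty associated with $\kappa$ is small, so it has only a limited amount to dissipate. In a typical round the structure is therefore both correct and stationary.

We use four standard properties of relative entropy~\cite{entropy}. It is nonnegative, convex, and does not increase when the same Markov kernel acts on both arguments. It obeys the chain rule for conditional distributions. It satisfies Pinsker's inequality $H(\mu|\nu)\ge2d(\mu,\nu)^2$, where $d(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. Finally,
\begin{equation}
\langle f\rangle_\mu\le H(\mu|\nu)+\ln\langle\exp f\rangle_\nu .
\label{DV}
\end{equation}

\subsection{A single run}

\noindent{\bf Lemma 1.} {\it Let $H(\mu|Q_\theta)<\infty$, $s\le\tau$, $\mu'=\mu\K_\theta^s$, and $\bar\mu=(\mu+\mu')/2$. Then the dissipation $\sigma=H(\mu|Q_\theta)-H(\bar\mu|Q_\theta)$ is nonnegative, and}
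\begin{equation}
|\langle e\rangle_{\mu'}-\langle e\rangle_\mu|^2\le2\Gamma\sigma/N .
\label{speed}
\end{equation}

\noindent{\it Proof.} Put $\Sigma=H(\mu|Q_\theta)-H(\mu'|Q_\theta)$, which is nonnegative by Eq.~(\ref{inv}). Expanding the logarithms gives
\begin{equation}
2\sigma=\Sigma+H(\mu|\bar\mu)+H(\mu'|\bar\mu).
\end{equation}
Both $\mu$ and $\mu'$ are at distance $d(\mu,\mu')/2$ from $\bar\mu$. Pinsker's inequality therefore yields
\begin{equation}
2\sigma\ge\Sigma+d(\mu,\mu')^2 .
\label{two}
\end{equation}
Since $|\langle e\rangle_{\mu'}-\langle e\rangle_\mu|\le B\,d(\mu,\mu')$, Eq.~(\ref{speed}) holds with $\Gamma=NB^2$. This is the reason for the probability $1/2$ in step 3.

For Langevin dynamics it remains to show that
\begin{equation}
|\langle e\rangle_{\mu'}-\langle e\rangle_\mu|^2\le D\Lambda s\,\Sigma/N .
\label{lang}
\end{equation}
This is an entropic bound of the type found by Dechant and Sasa~\cite{ds}. We give a derivation by time reversal, in the manner of Lyons and Zheng~\cite{lz}, which needs no bound on the forces. The equations of motion are $dx_i=v_i\,dt$ and
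\begin{equation}
dv_i=({\bf F}^\theta_i/M_i-\gamma v_i)\,dt+\gamma\sqrt{2D_i}\,dW_i .
\end{equation}
The total energy has drift at most $3N\gamma k_BT$, so the motion never reaches the boundary of $\Omega$.

Let $f=c\cdot e$ with $|c|=1$, and define
\begin{equation}
\mathcal M=\sum_i\int_0^s\sqrt{2D_i}\,\nabla_if\cdot dW_i .
\end{equation}
Its quadratic variation is at most $2D\Lambda s/N$. For every initial distribution it therefore has mean zero and satisfies
\begin{equation}
\ln\langle\exp(\lambda\mathcal M)\rangle\le\lambda^2D\Lambda s/N ,\qquad\lambda\in\mathbb{R}.
\label{subg}
\end{equation}
It\^o's formula for $v\cdot\nabla f$ gives $\mathcal M=\Delta f+Y$, where $\Delta f=f(x(s))-f(x(0))$ and
\begin{align}
\gamma Y={}&\big[v\cdot\nabla f\big]_0^s-\int_0^s v\cdot(\nabla\nabla f)\,v\,dt\nonumber\\
&-\sum_i\int_0^s\frac{{\bf F}_i^\theta\cdot\nabla_if}{M_i}\,dt .
\end{align}
Let $\Theta$ map the path $(x(t),v(t))$ to $(x(s-t),-v(s-t))$. It leaves $Y$ unchanged and reverses the sign of $\Delta f$. Thus $2\Delta f=\mathcal M-\mathcal M\circ\Theta$.

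Let $\mathbb Q$ be the equilibrium distribution of paths, which is invariant under $\Theta$ by detailed balance. Let $\rho_t$ be the phase space density at time $t$, relative to equilibrium, of the run started from $\mu$. That run has the path distribution $\mathbb P=\rho_0(x(0),v(0))\,\mathbb Q$. Define also $\mathbb P^\dagger=\rho_s(x(s),v(s))\,\mathbb Q$. Then
\begin{equation}
H(\mathbb P|\mathbb P^\dagger)=\langle\ln\rho_0-\ln\rho_s\rangle_{\mathbb P}\le\Sigma ,
\end{equation}
because the initial velocities are Maxwellian, and omitting the final velocities can only lower the final relative entropy.

Under $\mathbb P^\dagger$ the reversed path is a Langevin trajectory, so $\mathcal M\circ\Theta$ obeys Eq.~(\ref{subg}). Applying Eq.~(\ref{DV}) to $-\lambda\mathcal M\circ\Theta$, and using $\langle\mathcal M\rangle_{\mathbb P}=0$, we obtain
\begin{equation}
2\lambda\langle\Delta f\rangle_{\mathbb P}\le\Sigma+\lambda^2D\Lambda s/N .
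\end{equation}
Optimizing over $\lambda$ and $c$ proves Eq.~(\ref{lang}). Since $\Sigma\le2\sigma$ by Eq.~(\ref{two}), the lemma follows. $\square$

\subsection{A single round}

Put $L=n/m=8J$ and $b=B/\sqrt m$. In a given round let $\bar e$ be the mean of $e$ over the whole pool at the start. Let $\ein$ be its mean over the active configurations, and $\eout$ its mean over their end points. Primes refer to the state after step 3. Equation~(\ref{rule}) gives
\begin{equation}
\bar e=\theta/\kappa+\ein/L,\qquad\bar e\,'=\theta/\kappa+\ein'/L .
\label{split}
\end{equation}

The distribution of the pool at the start of a round is symmetric in the $n$ configurations. The active ones are thus a sample without replacement. The variance of $e$ within the pool is $\sum_{a,a'}|e(x_a)-e(x_{a'})|^2/(2n^2)\le B^2/2$, so
\begin{equation}
\E|\ein-\bar e|^2\le b^2/2 .
\label{sample}
\end{equation}

To a distribution $\nu$ of the pool we assign the free energy
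\begin{equation}
\F(\nu)=\frac{H(\nu|Q_{\theta^\circ}^{\otimes n})}{nN}+\frac\kappa2\left\langle|\bar e-\theta^\circ/\kappa|^2\right\rangle_\nu\ge0 .
\label{F}
\end{equation}
By Eq.~(\ref{shift}), the terms in $\theta^\circ\cdot\bar e$ cancel. Hence $\F$ depends on $\theta^\circ$ only through an additive constant. We write $\F_k$ for its value at the start of round $k$, and $\chi_k^2=\E|\eout|^2$ for the error in that round.

\medskip\noindent{\bf Lemma 2.} {\it For each round $k$ there is a number $\sigma_k\ge0$ such that}
\begin{align}
\F_{k+1}+\frac{\sigma_k}{L}&\le\F_k+\frac{\kappa}{4L^2}\left(\chi_k^2+b^2\right),\label{balance}\\
\left(\E|\eout-\ein|^2\right)^{1/2}&\le\sqrt{2\Gamma\sigma_k}+b .\label{drift}
\end{align}

\noindent{\it Proof.} We may set $\theta^\circ=0$. Carry out steps 2 and 3 for $a=1,\dots,m$ in succession, and let
\begin{equation}
C_a=(s,x_1',\dots,x_{a-1}',x_{a+1},\dots,x_n).
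\end{equation}
Let $\mu_a$ be the conditional distribution of $x_a$ given $C_a$. The active configurations are omitted from Eq.~(\ref{rule}), so $\theta$ is determined by $C_a$. Given $C_a$, the end point $y_a$ therefore has the distribution $\mu_a'=\mu_a\K_\theta^s$, and $x_a'$ has the distribution $\bar\mu_a=(\mu_a+\mu'_a)/2$. Let $\sigma^{(a)}$ be the corresponding dissipation in Lemma 1, and define
\begin{equation}
\sigma_k=\frac{1}{mN}\sum_{a=1}^m\E\,\sigma^{(a)} .
\end{equation}

For fixed $s$, the chain rule shows that the update of $x_a$ changes the relative entropy of the pool by the average of
\begin{equation}
H(\bar\mu_a|Q_0)-H(\mu_a|Q_0)=-\sigma^{(a)}-N\theta\cdot\big(\langle e\rangle_{\bar\mu_a}-\langle e\rangle_{\mu_a}\big).
\end{equation}
Here we have used Eq.~(\ref{shift}). As $\theta$ and $e$ are bounded, the entropy of the pool stays finite. We sum over $a$ and average over $s$. The first term of $\F$ then changes by
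\begin{equation}
-\sigma_k/L-\E\,\theta\cdot(\ein'-\ein)/L .
\end{equation}
By Eq.~(\ref{split}), the second term changes by
\begin{equation}
\E\,\theta\cdot(\ein'-\ein)/L+\frac{\kappa}{2L^2}\E\left(|\ein'|^2-|\ein|^2\right).
\end{equation}
The contributions that contain $\theta$ cancel.

Put $d_a=e(y_a)-e(x_a)$, so that $|d_a|\le B$. Step 3 gives $\ein'=(\ein+\eout)/2+\sum_a\pm d_a/(2m)$, with independent random signs. Consequently
\begin{equation}
\E|\ein'|^2\le\tfrac12\E|\ein|^2+\tfrac12\chi_k^2+\tfrac14b^2 ,
\end{equation}
and $\E(|\ein'|^2-|\ein|^2)\le(\chi_k^2+b^2)/2$. Mixing over $s$ and shuffling cannot increase $\F$, which is convex and symmetric. This proves Eq.~(\ref{balance}).

For Eq.~(\ref{drift}) we must allow for the correlations between the configurations that earlier rounds have created. Define $\hat d_a=\E[d_a|s,x_{a+1},\dots,x_n]$. This is a conditional average of $\E[d_a|C_a]=\langle e\rangle_{\mu_a'}-\langle e\rangle_{\mu_a}$. Jensen's inequality and Lemma 1 give $\E|\hat d_a|^2\le2\Gamma\,\E\sigma^{(a)}/N$, and hence
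\begin{equation}
\E\Big|\frac1m\sum_a\hat d_a\Big|^2\le2\Gamma\sigma_k .
\end{equation}
Given $(s,x_{a+1},\dots,x_n)$, the end points $y_{a+1},\dots,y_m$ are independent of $(x_a,y_a)$. The remainder $d_a-\hat d_a$ thus has conditional mean zero given all these variables, which determine the remainders of larger index. The remainders are therefore mutually orthogonal. Each has mean square at most $B^2$, so their mean over $a$ has mean square at most $b^2$. Since $\eout-\ein=\sum_ad_a/m$, Eq.~(\ref{drift}) follows. $\square$

\subsection{Radial distribution functions}

We now prove the theorem. From here on all quantities refer to the randomly selected round, and $\|\cdot\|=(\E|\cdot|^2)^{1/2}$ includes the average over this selection. The test runs in Eq.~(\ref{chi}), observed at a time drawn from $w$, have the same distribution as the runs of step 2. Hence $\E\chi^2=X^2$ with $X=\|\eout\|$, which is finite because $e$ is bounded.

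There are $8J^2=L^2/8=JL$ rounds. Summing Eq.~(\ref{balance}) and using $\F\ge0$ gives
\begin{equation}
\max_k\F_k\le W,\qquad\frac{1}{JL}\sum_k\sigma_k\le\frac WJ ,
\label{W}
\end{equation}
where $W=\F_1+\kappa(X^2+b^2)/32$. We abbreviate
\begin{equation}
\omega=\sqrt{\frac{2W}{\kappa}},\quad c_1=\sqrt{\frac{2h(\theta^\circ)}{\kappa}}+\eta,\quad c_2=\frac{|\theta^\circ|}{\kappa}.
\end{equation}

The initial configurations are independent. The first term of $\F_1$ thus equals $h(\theta^\circ)$, and the initial variance of $\bar e$ is at most $B^2/(2n)\le b^2/16$. Therefore $\sqrt{2\F_1/\kappa}\le c_1+c_2+b/4$, and
\begin{equation}
\omega\le c_1+c_2+b/2+X/4 .
\label{om}
\end{equation}
Equations~(\ref{F}), (\ref{drift}), and (\ref{W}) give
\begin{equation}
\|\bar e\|\le\omega+c_2,\qquad\|\eout-\ein\|\le\omega\sqrt{\Gamma\kappa/J}+b .
\label{parts}
\end{equation}
We write $\eout=\bar e+(\ein-\bar e)+(\eout-\ein)$ and use Eq.~(\ref{sample}) and $J\ge\Gamma\kappa$. The result is
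\begin{equation}
X\le2\omega+c_2+2b .
\label{X}
\end{equation}
Inserting this into Eq.~(\ref{om}) yields $\omega\le2c_1+5c_2/2+2b$. Equation~(\ref{X}) then gives $X\le4c_1+6c_2+6b\le\delta_*$, which is the first claim.

The same estimates show that
\begin{equation}
\omega\le\delta_*/2,\qquad\|\bar e\|\le\delta_*/2,\qquad W\le\kappa\delta_*^2/8 .
\label{extra}
\end{equation}
Finally, Eq.~(\ref{split}) gives $\theta/\kappa=(1-1/L)\bar e+(\bar e-\ein)/L$. This is a convex combination of two vectors whose norms are at most $\delta_*/2$, which proves the second claim. $\square$

\subsection{Equilibrium properties}

If the returned potential does relax during the run, the starting configurations become irrelevant. We measure the lack of relaxation by
\begin{equation}
\epsilon=\big\|\E[\eout|\theta,s,x_1,\dots,x_m]-\langle e\rangle_{Q_\theta}\big\| .
\end{equation}
This is an average over the output of the scheme. It involves no supremum over potentials or initial states.

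\medskip\noindent{\bf Corollary 1.} {\it Under the conditions of the theorem, $\|\langle e\rangle_{Q_\theta}\|\le\delta_*+\epsilon$. Let $\theta_\kappa$ be the unique minimizer of $G(\vartheta)=h(\vartheta)+|\vartheta|^2/(2\kappa)$, and put
\begin{equation}
\zeta=\eta+\epsilon+2b+\frac{\delta_*}{2}\Big(\sqrt{\frac{\Gamma\kappa}{J}}+\frac{1}{8J}\Big).
\end{equation}
Then $\|\theta-\theta_\kappa\|\le\kappa\zeta$, and for every $\vartheta\in\mathbb{R}^p$}
\begin{equation}
\E\,h(\theta)\le h(\vartheta)+\frac{|\vartheta|^2}{2\kappa}+\frac{\kappa\zeta^2}{2}.
\label{oracle}
\end{equation}

\noindent{\it Proof.} The first statement follows from $X\le\delta_*$ and Jensen's inequality. Next, by Eq.~(\ref{split}),
\begin{equation}
\eout-\frac\theta\kappa=(\eout-\ein)+\Big(1+\frac1L\Big)(\ein-\bar e)+\frac{\bar e}{L}.
\end{equation}
Equations~(\ref{sample}), (\ref{parts}), and (\ref{extra}), with $L\ge8$, bound the norm of this vector by $\zeta-\eta-\epsilon$. Jensen's inequality then gives $\|\langle e\rangle_{Q_\theta}-\theta/\kappa\|\le\zeta-\eta$. By Eq.~(\ref{shift}), $h$ is convex and
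\begin{equation}
\nabla G(\theta)=\langle e\rangle_P-\langle e\rangle_{Q_\theta}+\theta/\kappa ,
\end{equation}
so that $\|\nabla G(\theta)\|\le\zeta$. The Hessian of $G$ is at least $1/\kappa$. This implies $|\theta-\theta_\kappa|\le\kappa|\nabla G(\theta)|$ and $G(\theta)-G(\theta_\kappa)\le\kappa|\nabla G(\theta)|^2/2$. $\square$

\medskip
Thus, for small $\eta$ and $\epsilon$ and large $m$ and $J$, the scheme finds the global optimum of the regularized relative entropy criterion~\cite{shell}. Moreover, $G(\theta_\kappa)<h(0)$ unless $\langle e\rangle_{Q_0}=\langle e\rangle_P$. For small enough $\zeta$ the scheme therefore strictly improves, in relative entropy, on any starting potential whose RDFs are not already exact.

\subsection{Angular distributions and other observables}

A potential should also be judged on quantities that were not fitted. Let $f(x)$ be a bounded real observable, such as one bin of the Si--O--Si angle distribution. Define $B_f$ and $\Gamma_f$ by Eqs.~(\ref{BL}) and (\ref{Gamma}) with $f$ in place of $e$, using $\Gamma_f=NB_f^2$ if $f$ is not smooth. Let $f_{\rm out}$ be its mean over the end points of the runs.

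\medskip\noindent{\bf Corollary 2.} {\it In addition to the conditions of the theorem, suppose that $\tilde f=f-\langle f\rangle_{Q_{\theta^\circ}}$ satisfies
\begin{equation}
\ln\langle\exp(N\lambda\tilde f)\rangle_{Q_{\theta^\circ}}\le Nc_f\lambda^2/2
\label{susc}
\end{equation}
for some $c_f>0$ and all real $\lambda$. Then}
\begin{align}
\|f_{\rm out}-\langle f\rangle_P\|\le{}&\delta_*\sqrt\kappa\Big(\sqrt{c_f}+\frac12\sqrt{\frac{\Gamma_f}{J}}\Big)\nonumber\\
&+\frac{2B_f}{\sqrt m}+\sqrt{\frac{2c_f}{nN}} .
\label{angles}
\end{align}

\noindent{\it Proof.} Equations~(\ref{DV}) and (\ref{susc}) give
\begin{equation}
|\langle\tilde f\rangle_P|\le\sqrt{2c_fh(\theta^\circ)}\le\delta_*\sqrt{c_f\kappa}/4 .
\label{apriori}
\end{equation}
Let $S$ be the mean of $\tilde f$ over the pool, and let $u=c_f/(nN)$. Under $Q_{\theta^\circ}^{\otimes n}$ we have $\langle\exp(\lambda S)\rangle\le\exp(u\lambda^2/2)$. Averaging over a centered Gaussian $\lambda$ of variance $1/(2u)$ gives $\langle\exp[S^2/(4u)]\rangle\le\sqrt2$. The relative entropy of the pool is at most $nNW$. Equations~(\ref{DV}) and (\ref{extra}) therefore yield
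\begin{equation}
\|S\|^2\le4c_fW+2u\le c_f\kappa\delta_*^2/2+2u .
\end{equation}
The proofs of Eqs.~(\ref{sample}) and (\ref{drift}) apply to $f$ with the same numbers $\sigma_k$. So $f_{\rm out}$ differs in norm from the pool mean of $f$ by at most $\sqrt{2\Gamma_fW/J}+2B_f/\sqrt m$. Adding the three errors, and using $1/4+1/\sqrt2<1$, gives Eq.~(\ref{angles}). $\square$

\medskip
Condition~(\ref{susc}) is a static fluctuation bound for the comparison potential alone. For $\eta=0$, letting first $m,J\to\infty$ and then $\kappa\to\infty$ reduces the right side of Eq.~(\ref{angles}) to $4\sqrt{2c_fh(\theta^\circ)}$. This is four times the bound~(\ref{apriori}) on the equilibrium error of $U_{\theta^\circ}$ itself. If some potential in the class describes the reference well and satisfies Eq.~(\ref{susc}), the returned simulation thus also gives $f$ accurately, whether or not it equilibrates. The statement is informative when $P$ is the true reference ensemble. For a few blurred snapshots, $h(\theta^\circ)$ is in general not small.

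\section{Summary and Conclusions\label{sec4}}

Our aim was a structure matching method that cannot be stopped by local minima or slow relaxation. The scheme of Sec.~\ref{scheme} starts from the same {\it ab initio} snapshots as the method of Carr\'e {\it et al.} and adds a tabulated correction to a given potential. It brings their cost function below any prescribed value, in expectation, with the number of runs given in Eq.~(\ref{cost}). This holds at every temperature and density, for any number of species, and for reference data that are neither pairwise nor in equilibrium. A potential can therefore be fitted directly to a glass with a guaranteed error in the RDFs. When the runs do equilibrate, the same scheme recovers the regularized relative entropy optimum.

The result has three limitations. First, the unconditional guarantee concerns the average over runs started from the returned configurations. A run from an unrelated melt is covered only to the extent that the system relaxes. Second, the constants are worst case bounds and are far too large to serve as practical settings. In practice $\eout$ is available in every round, so the error can be monitored directly. Third, we have not run the scheme. We give no new parameter set for silica, and we make no claim about its vibrational spectrum or its equation of state.

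The proof uses only Eqs.~(\ref{pot}), (\ref{BL}), and (\ref{inv}), and not the pairwise form of $e$. Smooth bond angle histograms or other local descriptors can therefore be appended to $e$. The theorem then yields three-body or linear machine-learned potentials that reproduce these quantities as well.

\end{document}
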